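\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\oct}{\mathrm{oct}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
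\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}
\title[Regular decompositions and $\VC_2$-dimension]{Nearly optimal exponents for regular decompositions of $3$-uniform hypergraphs of bounded $\VC_2$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular decomposition of a $3$-uniform hypergraph divides the vertices into $t$ parts, and the pairs between any two parts into $\ell$ quasirandom graphs. Terry proved that if the $\VC_2$-dimension is at most $k$, then $\ell$ can be taken polynomial in $1/\e$, of an unspecified degree depending on $k$. We show that, for every $k$, the best possible degree lies between $\frac{5k}{4}-\frac14$ and $\frac{5k}{4}-\frac1{12}$. For $\e$-homogeneous decompositions we show that the best degree is $2k-\frac13-O(1/k)$. For decompositions which approximate the edge set up to error $\e$, we determine the order of magnitude: it is $\Theta_k(\e^{-k})$.
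\end{abstract}
\maketitle

\section{Introduction}

The partitions supplied by Szemer\'edi's regularity lemma \cite{Sz} can have tower-type size, and Gowers \cite{Go97} showed that no proof can avoid this. For $3$-uniform hypergraphs, or \emph{$3$-graphs}, the regularity lemmas of Frankl and R\"odl \cite{FR} and Gowers \cite{Go06} partition pairs as well as vertices. They divide the vertex set into parts $V_1,\dots,V_t$, and each $V_i\times V_j$ into $\ell$ bipartite graphs. These graphs are quasirandom with error $\e_2(\ell)$, and the $3$-graph is quasirandom relative to them with error $\e_1$. The proofs bound $t$ and $\ell$ by Wowzer-type functions, and Moshkovitz and Shapira \cite{MS19} gave a lower bound of this type for $t$.

Graphs of bounded VC-dimension have regular partitions of polynomial size, by work of Alon, Fischer and Newman \cite{AFN} and Lov\'asz and Szegedy \cite{LS}. Fox, Pach and Suk \cite{FPS} showed that the optimal degree of the polynomial is linear in the dimension. We study the corresponding question for $\ell$, where the relevant dimension is the following one, due to Shelah \cite{Sh}.

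\begin{definition}
The \emph{$\VC_2$-dimension} $\VC_2(H)$ of a $3$-graph $H=(V,E)$ is the largest $k$ for which one can find vertices $a_i,b_j$ ($i,j\in[k]$) and $c_S$ ($S\subseteq[k]^2$) with $a_ib_jc_S\in E\Leftrightarrow(i,j)\in S$.
\end{definition}

Chernikov and Towsner \cite{CT} and Terry and Wolf \cite{TW} proved that $3$-graphs of bounded $\VC_2$-dimension have decompositions in which most triads have density near $0$ or $1$. Terry then obtained the following bound. The definitions are recalled in Subsection \ref{ss:reg}.

\begin{theorem}[Terry \cite{Te}]\label{thm:terry}
Let $k\ge1$, and let $\e_1>0$ and $\e_2:\mathbb N\to(0,1]$ be small enough. Every sufficiently large $3$-graph $H$ with $\VC_2(H)\le k$ has a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition with $\ell\le\e_1^{-O_k(k)}$ and with $t$ bounded in terms of $k,\e_1,\e_2$.
\end{theorem}

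The constant in the exponent depends on $k$ through the hypergraph counting lemma. Terry later showed that polynomial growth is necessary \cite{Te4}. For subsets of $\mathbb F_p^n$, Terry and Wolf \cite{TWq} proved an approximation theorem with the bound $\e^{-k-o(1)}$ on the analogue of $\ell$. As for $t$, when $\e_2$ is polynomial, Gishboliner, Shapira and Wigderson \cite{GSW} reduced the bound to a double tower, and at least one tower is needed \cite{Te2,GSW}.

Our main theorem gives an explicit exponent.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is $C$ such that the following holds for all $0<\e_1<1/2$ and $\e_2:\mathbb N\to(0,1]$. Every sufficiently large $3$-graph $H$ with $\VC_2(H)\le k$ has a $\dev_{2,3}(\e_1,\e_2(\ell))$-regular $(t,\ell,\e_1,\e_2(\ell))$-decomposition with
\[
\ell\le C\e_1^{-\left(\frac{5k}{4}-\frac1{12}\right)}\qquad\text{and}\qquad t\le\Tw\big(\e_1^{-C}+\log^*(1/\e_2(\ell))\big).
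\]
\end{theorem}

The bound on $t$, which is a single tower for polynomial $\e_2$, is a by-product of the proof. Our concern is the bound on $\ell$. We deduce it from Theorem \ref{thm:main2}, which uses $O_k(\e^{-k}p^{-(k-1/3)})$ graphs to place all but an $\e$-fraction of the triples in triads of density within $p$ of $0$ or $1$. The next theorem shows that these bounds are close to optimal, however many vertex parts are allowed.

\begin{theorem}\label{thm:lower}
For every $k\ge1$ there is $C$ with the following property. Let $\e>0$ be sufficiently small, let $\e\le p\le\e^{1/4}$, and let $T\ge1$. For each statement below, there are arbitrarily large $3$-graphs $H$ with $\VC_2(H)\le k$ such that the statement holds for every $(t,\ell,\e,\e_2)$-decomposition $\calP$ with $t\le T$ and $\e_2\le(\e/\ell)^{48}$.
\begin{enumerate}[\rm(a)]
\item If $\calP$ $\e$-approximates $H$, then $\ell\ge\e^{-k}/C$.
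\item If $\calP$ is $\dev_{2,3}(\e,\e_2)$-regular, then $\ell\ge\e^{-\left(\frac{5k}{4}-\frac14\right)}/\log^C(1/\e)$.
\item If $k\ge200$ and $\calP$ is $(\e,p)$-homogeneous, then $\ell\ge\e^{-k}p^{-\left(k-\frac13-\frac6{k-4}\right)}/\log^C(1/\e)$.
\end{enumerate}
\end{theorem}

The resulting bounds on the optimal exponent of $1/\e$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Decomposition & Lower bound & Upper bound\\ \hline
$\e$-approximating & $k$ & $k$\\
$\dev_{2,3}(\e,\e_2)$-regular & $\frac{5k}4-\frac14$ & $\frac{5k}4-\frac1{12}$\\
$\e$-homogeneous, $k\ge200$ & $2k-\frac13-\frac6{k-4}$ & $2k-\frac13$
\end{tabular}
\end{center}

The upper bound follows the plan of \cite{Te}. We start with a very fine decomposition and merge its graphs, using the encodings of \cite{TW,Te} and Haussler's packing lemma. The exponent comes from three changes. We make the error of the fine decomposition negligible compared with the packing radius. We merge along a short spanning path, a device going back to Chazelle and Welzl \cite{CW}. Finally, we show that a merged triad of density $p$ has $\dev_{2,3}$ error $O(p^4)$, where \cite{Te} uses $O(p)$. The lower bounds combine linear inequalities with random codes, arranged so that the $\VC_2$-dimension stays at most $k$.

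We have not closed the gap of $1/6$ in the second row of the table. The decompositions behind Theorem \ref{thm:main} are $(\e_1,\e_1^{1/4})$-homogeneous, and by Theorem \ref{thm:lower}(c) their exponent is within $O(1/k)$ of optimal among decompositions with that property.

\begin{problem}
Is $\frac{5k}4-\frac1{12}$ the optimal exponent in Theorem \ref{thm:main}?
\end{problem}

\section{Preliminaries}

This section recalls the definitions (Subsection \ref{ss:reg}) and Haussler's lemma (Subsection \ref{ss:haussler}), constructs the fine decomposition (Subsection \ref{ss:tame}), and orders its graphs (Subsection \ref{ss:enc}).

\subsection{Notation}
For a $3$-graph $H=(V,E)$ we write $n=|V|$, and we regard $1_E$ as a function on $V^3$. A bipartite graph between $X$ and $Y$ is identified with a subset of $X\times Y$. Constants in $O(\cdot)$ depend only on $k$. Logarithms are natural, and $\TV$ is total variation distance. We set $\Tw(0)=1$ and $\Tw(h+1)=2^{\Tw(h)}$, rounding real arguments up, and $\log^*x$ is the least integer $h\ge0$ with $\Tw(h)\ge x$. We use the inequalities of Chernoff, McDiarmid and Pinsker in their usual forms.

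\subsection{Regularity}\label{ss:reg}
We use the notion of regularity from \cite{Te}. A graph $P\subseteq X\times Y$ of density $d_P$ \emph{has $\dev_2(\e,d)$} if $|d_P-d|<\e$ and $\E\prod_{a,b\in\{0,1\}}(1_P-d_P)(x_a,y_b)\le\e$. For $F:X\times Y\times Z\to\mathbb R$ let
\[
\oct(F)=\E\prod_{a,b,c\in\{0,1\}}F(x_a,y_b,z_c)=\E_{x_0,x_1,y_0,y_1}\Big(\E_z\prod_{a,b}F(x_a,y_b,z)\Big)^2 .
\]

\begin{definition}
A \emph{$(t,\ell)$-decomposition} of $V$ consists of an equipartition $V=V_1\cup\dots\cup V_t$ and, for $i<j$, a partition of $V_i\times V_j$ into $\ell$ graphs, which we call \emph{cells}. It is a \emph{$(t,\ell,\e_1,\e_2)$-decomposition} if all but at most $\e_1\binom n2$ pairs lie in cells with $\dev_2(\e_2,1/\ell)$.

A \emph{triad} $G$ consists of three parts and one cell between each two of them. A triple \emph{lies in} $G$ if it is a triangle of $G$. The \emph{density} $d_H(G)$ is the proportion of these triangles which are edges of $H$. Let $f_G$ be the function on the product of the three parts which equals $1_E-d_H(G)$ on triangles and $0$ elsewhere.

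The triad \emph{has $\dev_{2,3}(\e_1,\e_2)$} if, for some $d_2$, its cells have $\dev_2(\e_2,d_2)$ and $\oct(f_G)\le\e_1d_2^{12}$. It is \emph{$p$-homogeneous} if $d_H(G)\le p$ or $d_H(G)\ge1-p$.
\end{definition}

\begin{definition}
A decomposition is \emph{$\dev_{2,3}(\e_1,\e_2)$-regular} if all but at most $\e_1n^3$ triples lie in triads with $\dev_{2,3}(\e_1,\e_2)$. It is \emph{$(\eta,p)$-homogeneous} if all but at most $\eta\binom n3$ triples lie in $p$-homogeneous triads, and \emph{$\e$-homogeneous} if it is $(\e,\e)$-homogeneous. It \emph{$\eta$-approximates} $H$ if $E$ differs in at most $\eta\binom n3$ triples from the set of triangles of some family of triads.
\end{definition}

Call $P\subseteq X\times Y$ \emph{$(\gamma,d)$-uniform} if $|\E(1_P-d)1_{S\times S'}|\le\gamma$ for all $S\subseteq X$ and $S'\subseteq Y$. The first two facts below are standard (see \cite{Go06}). The third follows from the second formula for $\oct$.

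\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}[\rm(1)]
\item A $(\gamma,d)$-uniform graph has $\dev_2(8\gamma,d)$. For $\e\le1$, a graph with $\dev_2(\e,d)$ is $(2\e^{1/4},d)$-uniform.
\item Consider an average of a product of $[0,1]$-valued functions, one of which is $1_P(x,y)$ with $P$ $(\gamma,d)$-uniform. If no other factor involves both $x$ and $y$, then replacing $1_P(x,y)$ by $d$ changes the average by at most $\gamma$.
\item Multiplying $F$ by a $\{0,1\}$-valued function of at most two of its variables does not increase $\oct(F)$.
\end{enumerate}
\end{fact}

\subsection{Haussler's Packing Lemma}\label{ss:haussler}
A family of sets \emph{shatters} $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. Its \emph{VC-dimension} is the largest size of a shattered set. In a finite set with uniform probability measure $\nu$, the \emph{distance} between subsets $F,F'$ is $\nu(F\triangle F')$.

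\begin{theorem}[Haussler \cite{Ha}]\label{thm:haussler}
For $0<r\le1$, a family of VC-dimension at most $k$ whose members are at pairwise distance more than $r$ has at most $c_kr^{-k}$ members, where $c_k$ depends only on $k$.
\end{theorem}

\begin{corollary}\label{cor:path}
Any $M$ sets forming a family of VC-dimension at most $k$ can be ordered so that the distances between consecutive sets sum to $O(M^{1-1/k})$.
\end{corollary}

\begin{proof}
Let $k\ge2$. Some two of the sets are at distance $O(M^{-1/k})$. Remove one, order the rest inductively, and reinsert it next to the other. The total length is $O(\sum_{j\le M}j^{-1/k})=O(M^{1-1/k})$.

Let $k=1$. Taking symmetric differences with one member, we may assume that $\emptyset$ is in the family. For a point $z$, let $I_z$ be the set of members containing $z$. Since no two points are shattered, any two of the sets $I_z$ are nested or disjoint. Hence some ordering makes every $I_z$ an interval, and this ordering has length at most $2$.
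\end{proof}

\subsection{Tame regularity for $3$-graphs of bounded $\VC_2$-dimension}\label{ss:tame}
The next lemma is a quantitative form of an approximation result of Chernikov and Towsner \cite{CT}. Its counting step is in the spirit of \cite{CPT,Te18}.

\begin{lemma}\label{lem:colour}
Let $0<\xi<1/2$, and let $H$ be sufficiently large with $\VC_2(H)\le k$. There are maps $\chi:V^2\to[K_0]$ and $g_0:[K_0]^3\to\{0,1\}$, with $1\le\log K_0\le\xi^{-O(1)}$, such that
\[
1_E(x,y,z)=g_0\big(\chi(x,y),\chi(x,z),\chi(y,z)\big)
\]
for all but at most $\xi n^3$ triples in $V^3$.
\end{lemma}

\begin{proof}
Choose distinct vertices $v_1,\dots,v_m$ uniformly at random, and let $\mathbf G\subseteq\binom{[m]}3$ be the $3$-graph they induce. Put $r=2^{(k+1)^2}$. The family of possible values of $\mathbf G$ does not shatter the edge set of a complete $3$-partite $3$-graph with parts of size $r$, since otherwise $\VC_2(H)>k$. Erd\H os \cite{Er} proved that, for large $m$, a $3$-graph on $m$ vertices with no such subgraph has at most $m^{3-1/r^2}$ edges. By the Sauer--Shelah lemma, $\mathbf G$ therefore has entropy at most $3m^{3-1/r^2}\log m$.

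By the chain rule and symmetry, the entropy of the bit $1_E(v_1,v_2,v_3)$ given all other bits of $\mathbf G$ is $O(m^{-1/r^2}\log m)$. This is at most $\xi/2$ for some $m\le\xi^{-O(1)}$. Guessing the more likely value, we can predict this bit from the others with error probability at most $\xi/2$. Fix $v_4,\dots,v_m$ for which this remains true. Let $\chi(x,y)$ record the bits $1_E(x,y,v_a)$, $1_E(x,v_a,v_b)$ and $1_E(y,v_a,v_b)$ for $a,b\ge4$, and let $g_0$ be the prediction. Only $O(mn^2)$ triples repeat a vertex or meet $\{v_4,\dots,v_m\}$.
\end{proof}

We next make the colour classes quasirandom by recolouring a few pairs. The argument is a multicolour version of the proof of the regular approximation lemma by Moshkovitz and Shapira \cite{MS}, which builds on work of Conlon and Fox \cite{CF}.

\begin{proposition}\label{prop:tame}
There is $C_0=C_0(k)$ such that the following holds. Let $0<\xi,\gamma<1/2$, and let $K\ge\exp(\xi^{-C_0})$ be an integer. Every sufficiently large $H$ with $\VC_2(H)\le k$ has a $(t,K)$-decomposition $\calR$, and a $\{0,1\}$-valued function $g$ on the triads of $\calR$, such that:
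\begin{enumerate}[\rm(1)]
\item $1/\xi\le t\le\Tw(\xi^{-C_0}+\log^*(K/\gamma))$;
\item every cell $R_{ij}^\alpha$ is $(\gamma,1/K)$-uniform;
\item at most $4\xi n^3$ triples are \emph{wrong}, meaning that they lie in a triad $G$ and satisfy $1_E\ne g(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\chi,g_0,K_0$ from Lemma \ref{lem:colour}. For $C_0$ large we have $K\ge K_0/\xi$. Given a partition $\calU$ of $V$, let $\mu_\calU(x,y)$ be the distribution of $\chi$ on the product of the parts containing $x$ and $y$. Let $\Phi(\calU)\in[0,\log K_0]$ be its entropy, averaged over $(x,y)\in V^2$. If $\calU'$ refines $\calU$, Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\E\,\TV(\mu_{\calU'},\mu_\calU)\le\big(\Phi(\calU)-\Phi(\calU')\big)^{1/2}.
\end{equation}

Start with any equipartition into $\lceil1/\xi\rceil$ parts, and repeat the following round. Given an equipartition $\calV$ with $t$ parts, put $\delta=\gamma/(4t^2)$. Refine it by two sets at a time, for as long as some two sets lower $\Phi$ by more than $\delta^2$. This gives a partition $\calU$ with at most $t\,4^{\delta^{-2}\log K_0}$ parts. If $\Phi(\calU)\ge\Phi(\calV)-\xi^2$, stop.

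Otherwise, list the vertices so that each part of $\calU$ is an interval, and cut the list into $t'=\lceil8|\calU|\xi^{-2}\log K_0\rceil$ nearly equal intervals. Those meeting two parts of $\calU$ contain at most $2|\calU|n/t'$ vertices. So the new equipartition $\calV'$ satisfies
\[
\Phi(\calV')\le\Phi(\calU)+4|\calU|(\log K_0)/t'\le\Phi(\calV)-\xi^2/2 .
\]
There are $O(\xi^{-2}\log K_0)$ rounds, and each increases $\max\{t,K/\gamma\}$ by a bounded number of exponentiations. Thus the final $\calV=\{V_1,\dots,V_t\}$ satisfies (1).

For $i<j$, choose $\pi_{ij}:[K]\to[K_0]$ mapping the uniform distribution to within distance $K_0/K\le\xi$ of the distribution of $\chi$ on $V_i\times V_j$. For parts $U\subseteq V_i$ and $U'\subseteq V_j$ of $\calU$, couple the colour $c$ of a random pair of $U\times U'$ with a uniform $\alpha\in[K]$, so that $c\ne\pi_{ij}(\alpha)$ has probability at most $\TV(\mu_\calU,\mu_\calV)+\xi$. Place each $(x,y)\in U\times U'$, independently, in $R_{ij}^\alpha$ with probability $w_\alpha(x,y)=\Pr[\alpha\mid c=\chi(x,y)]$.

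On $U\times U'$, the function $w_\alpha$ depends only on the colour and has mean $1/K$. Let $S\subseteq V_i$ and $S'\subseteq V_j$. Applying \eqref{eq:pinsker} to the refinement of $\calU$ by $S$ and $S'$ gives
\[
\Big|\sum_{S\times S'}(w_\alpha-1/K)\Big|\le\delta n^2\le\tfrac\gamma2|V_i||V_j|.
\]
By Chernoff's inequality and a union bound, (2) holds with high probability. By \eqref{eq:pinsker} and the stopping rule, with high probability at most $3\xi n^2$ pairs $(x,y)$ lie in a cell $R_{ij}^\alpha$ with $\chi(x,y)\ne\pi_{ij}(\alpha)$. For $i<j<s$, give the triad with cells $R_{ij}^\alpha,R_{is}^\beta,R_{js}^{\beta'}$ the value $g_0(\pi_{ij}(\alpha),\pi_{is}(\beta),\pi_{js}(\beta'))$. Then (3) holds.
\end{proof}

\subsection{Encodings}\label{ss:enc}
Fix $H,\calR,g$ as in Proposition \ref{prop:tame}, with $\gamma\le K^{-C_1}$ for a large $C_1=C_1(k)$. Put $M_0=(k+1)^22^{(k+1)^2}$, and call a triad \emph{faulty} if more than a $1/(4M_0)$ fraction of its triangles are wrong. By Fact \ref{fact:basic}(2), all triads have the same number of triangles up to a factor $2$. So an $O(\xi)$ fraction of the triads are faulty.

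Fix $i<j$. A \emph{corner} consists of an index $s\notin\{i,j\}$ and two cells $R_{is}^\beta,R_{js}^{\beta'}$. Let $\nu$ be the uniform measure on corners. An index $\alpha\in[K]$ and a corner $c$ determine a triad $G(\alpha,c)$ containing $R_{ij}^\alpha$. Set
\[
F_\alpha=\{c:g(G(\alpha,c))=1\},\quad B_\alpha=\{c:G(\alpha,c)\text{ is faulty}\},\quad d(\alpha,\alpha')=\nu(F_\alpha\triangle F_{\alpha'}).
\]
The following is the encoding argument of \cite{TW,Te}. In our setting it needs only graph counting.

\begin{lemma}\label{lem:enc}
If $A\subseteq[K]$ and $B=\bigcup_{\alpha\in A}B_\alpha$, then $\{F_\alpha\setminus B:\alpha\in A\}$ has VC-dimension at most $k$.
\end{lemma}

\begin{proof}
Suppose that corners $c_1,\dots,c_{k+1}$ are shattered. They lie outside $B$. For $I\subseteq[k+1]$, choose $\alpha_I\in A$ with $c_b\in F_{\alpha_I}\Leftrightarrow b\in I$. For $S\subseteq[k+1]^2$ write $S_a=\{b:(a,b)\in S\}$. Choose independent random vertices $x_a\in V_i$, $y_S\in V_j$, and $z_b$ in the third part of $c_b$.

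Consider the event that $x_ay_Sz_b$ lies in $G(\alpha_{S_a},c_b)$ for all $a,b,S$. It asks that each of $e=O(1)$ pairs lie in one specified cell. By Fact \ref{fact:basic}(2), its probability is at least $K^{-e}-e\gamma$. By the same fact, the probability that it holds and a given one of its $M_0$ triangles is wrong is at most $K^{-e}/(4M_0)+e\gamma$. So for $C_1$ and $n$ large, the event holds for some choice of distinct vertices with no wrong triangle. Then $x_az_by_S\in E\Leftrightarrow(a,b)\in S$, contradicting $\VC_2(H)\le k$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $N\ge2$ divide $K$, and put $r=N^{-1/k}$ and $\phi_{ij}=\E_\alpha\nu(B_\alpha)$. There is a partition of $[K]$ into equal \emph{blocks} $A_a$, $a\in\Z_N$, such that
\[
\E_{a\in\Z_N}\,\E_{\alpha\in A_a,\ \alpha'\in A_{a+1}}\,d(\alpha,\alpha')=O(r+N^2\phi_{ij}).
\]
\end{lemma}

\begin{proof}
Let $M=\lfloor c_k(2/r)^k\rfloor+1=O(N)$. Call $\alpha$ \emph{clean} if $\nu(B_\alpha)\le r/(2M)$. All but an $O(N^2\phi_{ij})$ fraction of the indices are clean, and we may assume that at least one is. Let $A$ be a maximal set of clean indices at pairwise distance more than $r$. Then $|A|<M$. Otherwise, take $M$ of them and delete the union of their sets $B_\alpha$. The distances remain greater than $r/2$, contrary to Lemma \ref{lem:enc} and Theorem \ref{thm:haussler}.

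By Lemma \ref{lem:enc} and Corollary \ref{cor:path}, $A$ has a cyclic ordering of total $d$-length at most $O(M^{1-1/k})+Mr/2+1=O(Nr)$. Assign to each $\alpha\in[K]$ a nearest $\alpha^*\in A$, so that $\E\,d(\alpha,\alpha^*)=O(r+N^2\phi_{ij})$. Sort $[K]$ by the position of $\alpha^*$, and cut it into $N$ equal intervals $A_a$.

For $\alpha\in A_a$ and $\alpha'\in A_{a+1}$, the distance $d(\alpha^*,\alpha'^*)$ is at most the length of the cycle traversed between the start of $A_a$ and the end of $A_{a+1}$. These $N$ lengths sum to at most twice the length of the cycle, so their average is $O(r)$. The triangle inequality finishes the proof.
\end{proof}

\section{Proof of Main Theorem}

We prove a more precise statement, which separates the proportion of exceptional triples from the quality of the remaining triads.

\begin{theorem}\label{thm:main2}
For every $k\ge1$ there are $C,D$ such that the following holds. Let $0<\eta<1/2$ and $0<p,\e_2\le1$, and set
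\[
\ell=\big\lceil C\eta^{-k}p^{-(k-1/3)}\big\rceil .
\]
Every sufficiently large $3$-graph $H$ with $\VC_2(H)\le k$ has a $(t,\ell,\eta,\e_2)$-decomposition $\calP$, with $t\le\Tw((\eta p)^{-D}+\log^*(1/\e_2))$, such that:
\begin{enumerate}[\rm(1)]
\item every cell has $\dev_2(\e_2,1/\ell)$;
\item all but at most $\eta\binom n3$ triples lie in triads which are $p$-homogeneous and have $\dev_{2,3}(p^4,\e_2)$;
\item $\calP$ $\eta$-approximates $H$.
\end{enumerate}
\end{theorem}

Since $\ell$ does not depend on $\e_2$, Theorem \ref{thm:main} follows by taking $\eta=\e_1$ and $p=\e_1^{1/4}$. The other two upper bounds in the table follow by taking $\eta=\e$ with $p=1$ and $p=\e$, respectively.

In the proof, each cell of $\calP$ will be a union of about $p^{-1/3}$ consecutive blocks. A triad then contains about $1/p$ triples of blocks. This is few enough for $g$ to have the same majority value on all of them, in most triads.

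\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $C$ be large. The implied constants in Steps 2 and 3 will not depend on it. Set
\[
m=\lceil p^{-1/3}\rceil,\qquad N=\ell m,\qquad r=N^{-1/k},\qquad\xi=N^{-3}p^8 .
\]
Then
\begin{equation}\label{eq:params}
r/p\le C^{-1/k}\eta,\qquad N^2\xi\le r,\qquad\sqrt\xi\le\min\{r,\ p^4/C\}.
\end{equation}

\emph{Step 1: the decomposition.} Apply Proposition \ref{prop:tame} with $K=N\lceil\exp(\xi^{-C_0})\rceil$ and $\gamma=\e_2K^{-C_1}$, where $C_1\ge100$ is as in Subsection \ref{ss:enc}. As $1/\xi\le(\eta p)^{-O(1)}$, the bound on $t$ holds. We call the triads of $\calR$ \emph{fine}.

For each $i<j$, take the blocks from Lemma \ref{lem:blocks} and divide them into $\ell$ runs of $m$ consecutive blocks. Each run defines a cell of $\calP$, namely the union of the corresponding graphs $R_{ij}^\alpha$. These cells are $(K\gamma,1/\ell)$-uniform, which gives (1). Only an $O(\xi)$ fraction of pairs or triples meet some part twice. In particular, $\calP$ is a $(t,\ell,\eta,\e_2)$-decomposition.

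\emph{Step 2: homogeneity.} Choose a fine triad uniformly, and replace its index on a specified side by a random index from the next block. The average of the $\phi_{ij}$ is $O(\xi)$. So by Lemma \ref{lem:blocks} and \eqref{eq:params},
\begin{equation}\label{eq:step}
\Pr[\text{the value of $g$ changes}]=O(r).
\end{equation}
Two indices in one block can be compared with a common index from the next block. Hence \eqref{eq:step} also holds if we resample one side within its own block, and therefore if we resample all three sides in this way.

A \emph{box} is the set of fine triads obtained by fixing three parts and one block on each side. Let $\bar g$ be the majority value of $g$ on each box. If the minority has proportion $\mu\le1/2$, two random members of the box disagree with probability $2\mu(1-\mu)\ge\mu$. Thus
\begin{equation}\label{eq:major}
g\ne\bar g\ \text{ on an $O(r)$ fraction of the fine triads.}
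\end{equation}
Call two boxes \emph{adjacent} if one is obtained from the other by advancing one block on one side. By \eqref{eq:step} and \eqref{eq:major}, $\bar g$ differs on an $O(r)$ fraction of the adjacent pairs.

Each triad of $\calP$ is an $m\times m\times m$ array of boxes, connected under adjacency. Discard the triad if any of the following holds:
\begin{itemize}
\item $\bar g$ is not constant on it;
\item $g\ne\bar g$ on more than a $p/2$ fraction of its fine triads;
\item more than a $\sqrt\xi$ fraction of its triangles are wrong.
\end{itemize}
The fractions of triads discarded for these reasons are $O(m^3r)$, $O(r/p)$ and $O(\sqrt\xi)$, each of which is $O(r/p)$. By \eqref{eq:params}, all but $\eta\binom n3$ triples lie in retained triads. By \eqref{eq:major}, the triangles of the retained triads with $\bar g=1$ differ from $E$ in $O(r/p)\binom n3$ triples, which proves (3).

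Let $G$ be a retained triad, and let $d$ be the mean of $g$ over its fine triads. Then $\min\{d,1-d\}\le p/2$ and $|d_H(G)-d|=O(\sqrt\xi)$. So $G$ is $p$-homogeneous.

\emph{Step 3: regularity.} Let $f'$ equal $g-d$ on the triangles of $G$ and $0$ elsewhere. Then $\E|f_G-f'|=O(\sqrt\xi\,\ell^{-3})$. Replace $f_G$ by $f'$ on one face of the octahedron at a time, and apply Fact \ref{fact:basic}(2) to the nine edges outside that face. This gives
\[
|\oct(f_G)-\oct(f')|=O(\sqrt\xi\,\ell^{-12}).
\]
Now expand $\oct(f')$ according to the cells of $\calR$ containing the twelve edges. Fact \ref{fact:basic}(2) gives
\[
\oct(f')\le\ell^{-12}\,\E\prod_{\text{faces}}(g-d)+12K^{12}\gamma,
\]
where each edge receives an independent uniform index from its run.

Split the eight faces $(a,b,c)$ by the parity of $a+b+c$. The four faces in each class are edge-disjoint, so the corresponding factors are independent. By the Cauchy--Schwarz inequality,
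\[
\E\prod_{\text{faces}}(g-d)\le\big(\E(g-d)^2\big)^4=(d(1-d))^4\le p^4/16 .
\]
Together with \eqref{eq:params}, this shows that $\oct(f_G)\le p^4\ell^{-12}$, which proves (2).
\end{proof}

\section{Lower Bounds}

We now prove Theorem \ref{thm:lower}. Throughout, $\e$ is small in terms of $k$, and $n$ is large in terms of $\e$ and $T$. The notation $o(1)$ refers to $\e\to0$. Let $\calP$ be a decomposition as in the theorem. We may assume that $\ell\le\e^{-2k}$.

Call a cell \emph{good} if it has $\dev_2(\e_2,1/\ell)$, and call a triad \emph{good} if its three cells are good. All but $\e n^3$ triples lie in good triads.

\subsection{Split triads}
A good triad is \emph{$(\rho,\theta)$-split} if it has a cell $P$, with opposite part $W$, for which the following holds. There are $P_0,P_1\subseteq P$ of size at least $\rho|P|$, and $W_0,W_1\subseteq W$ of size at least $\theta|W|$, such that $1_E=b$ on $P_b\times W_b$ for $b=0,1$.

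\begin{lemma}\label{lem:split}
If $\rho\theta\ge2\e$, then a $(\rho,\theta)$-split triad is not $(\rho\theta/2)$-homogeneous. If $\rho^4\theta^2\ge2^{22}\e$, it also fails $\dev_{2,3}(\e,\e_2)$.
\end{lemma}

\begin{proof}
Under either hypothesis, the cells are $(\gamma,1/\ell)$-uniform with $\gamma=2(\rho\theta/2\ell)^{12}$. By Fact \ref{fact:basic}(2), more than a $\rho\theta/2$ fraction of the triangles lie in each $P_b\times W_b$. This proves the first statement.

For the second, choose $b$ with $|b-d_H(G)|\ge1/2$. The density of $4$-cycles in $P_b$ is at least the fourth power of its density. So by Fact \ref{fact:basic}(3) and (2),
\[
\oct(f_G)\ge\oct(f_G1_{P_b}1_{W_b})\ge2^{-8}\big(\rho^4(1/\ell-\e_2)^4\theta^2\ell^{-8}-8\gamma\big)\ge2^{-9}\rho^4\theta^2\ell^{-12}.
\]
Any $d_2$ for which the cells have $\dev_2(\e_2,d_2)$ is at most $2/\ell$. Hence $\oct(f_G)>\e d_2^{12}$.
\end{proof}

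The vertex set of each of our examples consists of $v$ \emph{classes} of equal size. The decomposition need not respect them. If $x\in V_i$ and $y\in V_j$ with $i\ne j$, regard the cell $P$ containing $xy$ as a subset of $V_i\times V_j$. The \emph{share} at $(x,y)$ of a set $S$ of ordered pairs is $|S\cap P|/|P|$. Similarly, the share at $z\in V_i$ of a set $S$ of vertices is $|S\cap V_i|/|V_i|$.

For suitable $\theta$ and $\eta$, each hypothesis in Theorem \ref{thm:lower} will imply that
\begin{equation}\label{eq:star}
\text{all but $\eta n^3$ triples lie in good triads which are not $(\theta,\theta)$-split.}
\end{equation}
Call a function \emph{balanced} if it takes all its values equally often.

\begin{lemma}\label{lem:force}
Assume \eqref{eq:star}. Let $X,Y,Z$ be classes. Suppose that $\phi:X\times Y\to[R]$ takes each value on at most a $2/R$ fraction of the pairs, that $\psi:Z\to[R]$ is balanced, and that $xyz\in E\Leftrightarrow\phi(x,y)\ge\psi(z)$ on $X\times Y\times Z$. Let
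\[
\Delta=12v^2\theta+v^3R\eta .
\]
Then all but a $\Delta$ fraction of the pairs $(x,y)\in X\times Y$ lie in a good cell, in which $\{\phi=\phi(x,y)\}$ has share at least $\theta$. If $\phi$ is balanced, then $\{\psi=\psi(z)\}$ has share at least $\theta$ at all but a $\Delta$ fraction of the vertices $z\in Z$.
\end{lemma}

\begin{proof}
Choose $(x,y)$ uniformly, put $j=\phi(x,y)$, and choose $z$ uniformly with $\psi(z)=j$. Each triple has probability at most $R(v/n)^3$. Each $z$ has probability at most $2v/n$, and $z$ is uniform if $\phi$ is balanced.

In any cell, the pairs $(x,y)\in X\times Y$ at which $\{\phi\le\phi(x,y)\}$ has share less than $2\theta$ make up less than a $2\theta$ fraction of the cell. The same holds with $\ge$, and for $\psi$. So with probability at least $1-\Delta$, each of
\[
\{\phi\le j\},\quad\{\phi\ge j\},\quad\{\psi\le j\},\quad\{\psi\ge j\}
\]
has share at least $2\theta$, and $xyz$ lies in a good triad which is not $(\theta,\theta)$-split.

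Suppose that this happens. We have $1_E=1$ on $\{\phi\ge j\}\times\{\psi\le j\}$. If $\{\phi=j\}$ had share less than $\theta$, then $\{\phi<j\}\times\{\psi\ge j\}$ would complete a splitting. If $\{\psi=j\}$ had share less than $\theta$, then $\{\phi\le j\}\times\{\psi>j\}$ would.
\end{proof}

\subsection{The constructions}
Let $U=\{-q,\dots,q\}^k$, and let $\Omega$ be a finite set. To \emph{label} a pair of classes $X,Y$, give each $(x,y)\in X\times Y$ an independent uniform label $(u,\omega)\in U\times\Omega$. By Chernoff's inequality we may assume that
\begin{equation}\label{eq:equi}
\text{each label occurs }\ \frac{|S||S'|}{|U||\Omega|}\pm n^{5/3}\ \text{ times in }S\times S',\quad\text{for all }S\subseteq X,\ S'\subseteq Y.
\end{equation}
Whenever we label $X,Y$, we also add, for each $i\in[k]$, a new class $Z$ with a balanced map $\psi:Z\to\{-q,\dots,q\}$, together with the edges $xyz$ for which $u_i(x,y)\ge\psi(z)$.

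Call $(x,y)\in X\times Y$ \emph{heavy} if it lies in a good cell and $\{(x',y')\in X\times Y:u(x',y')=u(x,y)\}$ has share at least $\theta^{k+1}$ at $(x,y)$. From now on, $\Delta$ is computed using the largest range $R$ that occurs in the construction.

\begin{corollary}\label{cor:heavy}
Assume \eqref{eq:star}. In a labelled pair of classes, all but a $(k+1)\Delta$ fraction of the pairs are heavy. For fixed $V_i,V_j$ and $u$, the heavy pairs in $V_i\times V_j$ with value $u$ lie in at most $L$ cells, where
\[
L=4\ell\,\theta^{-k-1}/|U| .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:force} to each coordinate. In one cell, at most $\theta^{-k}$ vectors $u$ have all their coordinates of share at least $\theta$. Those among them of share less than $\theta^{k+1}$ occupy at most a $\theta$ fraction of the cell. So at most a $k\Delta+v^2\theta$ fraction of the pairs are not heavy.

A cell containing a heavy pair with value $u$ contains at least $\theta^{k+1}|V_i||V_j|/(2\ell)$ pairs with that value. By \eqref{eq:equi}, there are at most $2|V_i||V_j|/|U|$ such pairs in $V_i\times V_j$.
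\end{proof}

For part (a), let $H_0$ consist of one labelled pair of classes, with $|\Omega|=1$, and its $k$ additional classes.

For parts (b) and (c), write $\Lambda=\log(1/\e)$. In part (b), put $p=\e^{1/4}$. Choose constants $D_1,D_2,D_3$, each large in terms of $k$ and the previous ones, and set
\[
s=\lceil D_1\Lambda\rceil,\qquad\theta=\Lambda^{-D_2},\qquad q=\lfloor\e^{-1}\Lambda^{-D_3}\rfloor,\qquad\eta=2\e .
\]
Let $Q$ be the largest odd integer not exceeding $p^{-1}\Lambda^{-D_3}$. We write $A\lesssim B$ if $A\le\Lambda^{D'}B$, where $D'$ depends only on $k,D_1,D_2$. Both constructions will have $v=O(s^6)$ and $R=O(s^kq)$, so we can arrange that $\Delta\le\Lambda^{-k-1}$.

For $\sigma\in[s]$ let $w_\sigma=(1,\sigma,\dots,\sigma^{k-1})$. Any $k$ of these vectors are linearly independent. We also need maps $h_1,\dots,h_s:\Omega\to\Z_Q$. They are supplied by the next two lemmas, which are proved in the appendix.

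\begin{lemma}\label{lem:maps1}
There are $\Omega$ and $h_1,\dots,h_s$ with $|\Omega|\ge Q^k/(16s^k)$ such that:
\begin{enumerate}
\item[\rm(M1)] distinct $\omega,\omega'$ satisfy $h_\sigma(\omega)=h_\sigma(\omega')$ for at most $k-1$ values of $\sigma$;
\item[\rm(M2)] if a random $\omega\in\Omega$ takes each value with probability at most $1/(400Q)$, then the total variation distance of $h_\sigma(\omega)$ from uniform, averaged over $\sigma$, is at most $1/20$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:maps2}
Let $k\ge200$, $N=\lfloor Q^{k-6/(k-4)}\rfloor$, $a=\lceil Q^{1/3}\rceil$ and $\lambda=2^{-k-7}$. There are $\Omega\subseteq[N]$ of size $(1-o(1))N$ and $h_1,\dots,h_s$ satisfying {\rm(M1)} and the following.
\begin{enumerate}
\item[\rm(M3)] Each $h_\sigma$ takes each value at most $(1+o(1))|\Omega|/Q$ times.
\item[\rm(M4)] For any $\omega_1,\dots,\omega_4$, the equation $h_\sigma(\omega_1)+h_\sigma(\omega_2)=h_\sigma(\omega_3)+h_\sigma(\omega_4)$ holds either for all $\sigma$ or for at most $4k$ values of $\sigma$.
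\item[\rm(M5)] Let $\calC\subseteq\Z_Q^{k+1}$ be the image of $\Omega$ under any $k+1$ of the maps. There are no vectors $\gamma_i$ and $\beta_I$, for $i\in[k+1]$ and $\emptyset\ne I\subseteq[k+1]$, with $\beta_I+\gamma_i\in\calC\Leftrightarrow i\in I$.
\item[\rm(M6)] For every family $\calA$ of disjoint $a$-subsets of $\Omega$, there are sets $J_1,\dots,J_s$ of average size at most $\lambda N$ with the following property. For all $\sigma$ and all $b,b'\in\Z_Q$, at most $2Na/Q^2$ ordered pairs of distinct elements $\omega,\omega'\notin J_\sigma$ lie in a common member of $\calA$ and satisfy $(h_\sigma(\omega),h_\sigma(\omega'))=(b,b')$.
\end{enumerate}
\end{lemma}

The $3$-graph $H_1$, for part (b), uses Lemma \ref{lem:maps1}. Start with one labelled pair $X,Y$. For each $\sigma\in[s]$, add a class $Z_\sigma$ with a balanced \emph{type} map
\[
(\psi_1,\psi_2):Z_\sigma\to\{-ks^kq,\dots,ks^kq\}\times\Z_Q .
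\]
If $(x,y)$ has label $(u,\omega)$ and $z\in Z_\sigma$, make $xyz$ an edge when
\[
\langle u,w_\sigma\rangle=\psi_1(z)\quad\text{and}\quad h_\sigma(\omega)=\psi_2(z).
\]
Finally, for each $\sigma$ and each $i\in\{1,2\}$, add two new classes $X',Y'$, a balanced map $\phi$ from $X'\times Y'$ to the range of $\psi_i$, and the edges $x'y'z$ with $z\in Z_\sigma$ and $\phi(x',y')\ge\psi_i(z)$. For this purpose, identify $\Z_Q$ with $[Q]$.

The $3$-graph $H_2$, for part (c), uses Lemma \ref{lem:maps2}. Choose a Sidon set $\{n_1,\dots,n_s\}\subseteq\Z_M$ with $M=O(s^3)$. Take classes $X_i,Y_i,Z_i$ for $i\in\Z_M$, and label every pair of classes with different letters. A triple $(X_i,Y_{i'},Z_{i''})$ is \emph{central of index $\sigma$} if $i+i'+i''=n_\sigma$. Each labelled pair lies in exactly one central triple of each index. In such a triple, three vertices whose pairs have labels $(u,\omega),(u',\omega'),(u'',\omega'')$ form an edge when
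\begin{equation}\label{eq:H2}
\langle u+u'+u'',w_\sigma\rangle=0\quad\text{and}\quad h_\sigma(\omega)+h_\sigma(\omega')+h_\sigma(\omega'')=0 .
\end{equation}

\subsection{$\VC_2$-dimension}

\begin{proposition}\label{prop:vc}
Each of $H_0,H_1,H_2$ has $\VC_2$-dimension at most $k$.
\end{proposition}

\begin{proof}
We treat $H_0$ as the case $s=0$ of $H_1$. Let $\Gamma$ be the $3$-graph formed by the triples of classes on which edges were placed. Every link of $\Gamma$ is free of $4$-cycles; for $H_2$ this is the Sidon property. A pair of classes lying in two triples of $\Gamma$ is labelled.

Each triple of $\Gamma$ is either an \emph{inequality}, with edges given by $e\ge0$, or an \emph{equation}, with edges given by $e=0$ and $e'=0$. Here $e$ takes values in $\Z$ and $e'$ in $\Z_Q$, and each is a sum of functions of at most two of the three vertices.

Suppose that $a_i,b_j,c_S$ witness dimension $k+1$. We call $i$ the row and $j$ the column. Let $c_*$ correspond to the full grid, and let $C$ be its class. The classes of the $a_i$ and those of the $b_j$ span a complete bipartite graph in the link of $C$. So, by symmetry, we may assume that all $a_i$ lie in one class $A$.

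\emph{Case 1: all $b_j$ lie in one class $B$, and the pair $A,B$ is labelled.} The vertices in inequalities with $A,B$ realise $k$ chains of subsets of the grid.

In $H_1$, the pairs $a_1b_1$ and $a_1b_2$ must have different labels. By (M1) and the independence of the $w_\sigma$, at most $k-1$ classes $Z_\sigma$ contain a vertex forming an edge with both pairs. In each of them the type of such a vertex is determined. So the number of realised sets containing $(1,1)$ and $(1,2)$ is at most
\[
k-1+k\big((k+1)^2-1\big)<2^{(k+1)^2-2},
\]
a contradiction.

In $H_2$, let $F_\sigma(i,j)=(\langle u,w_\sigma\rangle,h_\sigma(\omega))$, where $(u,\omega)$ is the label of $a_ib_j$. The central triple of index $\sigma$ realises only sets of the form $\{(i,j):F_\sigma(i,j)=\alpha_i+\beta_j\}$. Viewed as a bipartite graph, such a set is determined by a maximal spanning forest. So there are at most $(k+2)^{2k+2}$ of them for each $\sigma$. By (M4) and the independence of the $w_\sigma$, the quantity
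\[
F_\sigma(1,1)+F_\sigma(2,2)-F_\sigma(1,2)-F_\sigma(2,1)
\]
vanishes either for all $\sigma$ or for at most $4k$ values. In the first case, no equation realises a set containing exactly three elements of $[2]^2$. In the second, at most $4k$ equations realise sets containing all four. Both are impossible, because for $k\ge200$,
\[
4k(k+2)^{2k+2}+k\big((k+1)^2+1\big)<2^{(k+1)^2-4}.
\]

\emph{Case 2: otherwise.} Either the $b_j$ occupy at least two classes, or they occupy one class $B$ and the pair $A,B$ lies in a unique triple of $\Gamma$. In both situations, $c_S\in C$ whenever $S$ meets every column. We use only such sets $S$. For $c\in C$, write $e_{ij}=e(a_i,b_j,c)$, and similarly $e'_{ij}$.

Call a nonzero $\kappa\in\mathbb R^{k+1}$ a \emph{relation} if, for all $i,i'$, the sum
\[
\Sigma_{ii'}=\sum_j\kappa_j(e_{ij}-e_{i'j})
\]
does not depend on $c\in C$. A relation vanishes on every inequality column. Indeed, suppose not. From the full grid delete $(2,j)$ in each inequality column with $\kappa_j>0$, and $(1,j)$ in each inequality column with $\kappa_j<0$. A vertex realising the resulting set has $\Sigma_{12}>0$. Exchanging rows $1$ and $2$ gives a vertex with $\Sigma_{12}<0$, a contradiction.

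Suppose that two columns $j,j'$ lie in the same class. The difference of the corresponding unit vectors is a relation, so they are equation columns. The alternating sums of $e$ and $e'$ over $\{1,2\}\times\{j,j'\}$ do not depend on $c$, and they vanish at $c_*$. So the full grid with only $(1,j)$ deleted is not realised, a contradiction.

Hence the columns lie in distinct classes, and the pair $A,C$ is labelled. Now $e_{ij}$ is a linear form in $u(a_i,c)$ determined by $j$, plus terms depending only on $(j,c)$ or only on $(i,j)$. These $k+1$ linear forms are dependent, and any dependence $\kappa$ is a relation. As any $k$ of the $w_\sigma$ are independent, every column is an equation and every $\kappa_j$ is nonzero. Evaluating at $c_*$ gives $\Sigma_{ii'}=0$.

Let $\sigma_j$ be the index of column $j$, and let $\calC$ be the image of $(h_{\sigma_j})_j$. We can write
\[
e'_{ij}=h_{\sigma_j}(\omega(a_i,c))-\beta(c)_j-(\gamma_i)_j .
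\]
For nonempty $I\subseteq[k+1]$, let $c^I$ realise the full grid with $\{(i,1):i\notin I\}$ deleted. Comparing each row with a row in $I$, we see that all $e_{ij}$ vanish at $c^I$. So $\beta(c^I)+\gamma_i$ lies in $\calC$ if $i\in I$. If $i\notin I$, it differs from a member of $\calC$ in exactly one coordinate, and so lies outside $\calC$ by (M1). In $H_2$ this contradicts (M5). In $H_1$ we can take $\beta=0$, so membership cannot depend on $I$, which is again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}[Proof of (a)]
Use $H_0$, for which $v=k+2$. Let $\theta$ be a small constant depending on $k$. If $\calP$ $\e$-approximates $H_0$, then Lemma \ref{lem:split} gives \eqref{eq:star} with $\eta=2\e/\theta^2$. Take $q=\lfloor c/\e\rfloor$, with $c=c(k)$ so small that $(k+1)\Delta<1$. By Corollary \ref{cor:heavy}, there is a heavy pair, so $L\ge1$. Thus $\ell\ge\theta^{k+1}(2q+1)^k/4$.
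\end{proof}

In (b) and (c), Lemma \ref{lem:split} gives \eqref{eq:star} with $\eta=2\e$.

\begin{proof}[Proof of (b)]
Use $H_1$. It suffices to show that $L>|\Omega|/(400Q)$, since then $\ell\gtrsim q^kQ^{k-1}$. Suppose otherwise.

Let $(x,y)$ be heavy, and let $P'$ consist of the pairs of $X\times Y$ in its cell with the same value of $u$. By \eqref{eq:equi}, each $\omega$ occupies at most an $L/|\Omega|\le1/(400Q)$ fraction of $P'$. By (M2), for at least a $9/10-1/Q$ fraction of the pairs $(\sigma,b)\in[s]\times\Z_Q$,
\begin{equation}\label{eq:fibre}
\frac1{2Q}\le\frac{|P'\cap\{h_\sigma(\omega)=b\}|}{|P'|}\le\frac12 .
\end{equation}

Choose $(x,y)\in X\times Y$ and $\sigma$ uniformly, and then $z\in Z_\sigma$ uniformly subject to $\psi_1(z)=\langle u(x,y),w_\sigma\rangle$. Then $b=\psi_2(z)$ is uniform and independent of $(x,y,\sigma)$. So with probability at least $9/10-o(1)$, the pair is heavy and \eqref{eq:fibre} holds.

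By Lemma \ref{lem:force} and the argument of Corollary \ref{cor:heavy}, for all but a $3\Delta$ fraction of the $z\in Z_\sigma$, the set $W$ of vertices of $Z_\sigma$ with the type of $z$ has share at least $\theta^3$ at $z$. The first coordinate of $w_\sigma$ is $1$, so each value of $\langle u,w_\sigma\rangle$ has probability at most $1/q$. Hence our random $z$ is exceptional with probability $O(s^k\Delta)=o(1)$.

Suppose that all these favourable events occur. Put $P_1=P'\cap\{h_\sigma(\omega)=b\}$, $P_0=P'\setminus P_1$ and $W_0=W_1=W$. If $xyz$ lies in a good triad, these sets show that it is $(\theta^{k+1}/2Q,\theta^3)$-split. By Lemma \ref{lem:split} and the choice of $Q$, it then fails $\dev_{2,3}(\e,\e_2)$.

So with probability at least $1/2$, $xyz$ is among the at most $2\e n^3$ triples lying in no good regular triad. But each triple has probability $\lesssim q/n^3$. Thus $1\lesssim q\e\le\Lambda^{-D_3}$, which is false for large $D_3$.
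\end{proof}

\begin{proof}[Proof of (c)]
Use $H_2$. It suffices to show that $La>\lambda N$, since then $\ell\gtrsim q^kQ^{k-\frac6{k-4}-\frac13}$. Suppose otherwise.

Three vertices in a central triple are \emph{matched} if they satisfy the first equation in \eqref{eq:H2}. Let $\PP$ be the measure obtained by choosing a central triple uniformly, and then matched vertices in it uniformly. Let $\calE$ be the event that they form an edge, and $\calH$ the event that all three pairs are heavy. By (M3), each $h_\sigma$ takes all but $o(Q)$ values with frequency $(1+o(1))/Q$. Together with \eqref{eq:equi} and (M3), this gives
\begin{equation}\label{eq:edge}
\PP(\calE)=(1+o(1))/Q .
\end{equation}

For independent uniform $u,u',u''\in U$, let $\pi=\Pr[\langle u'+u'',w_\sigma\rangle=0]$. By symmetry and Cauchy--Schwarz, $\pi\gtrsim1/q$, and no value of $\langle u'+u'',w_\sigma\rangle$ has larger probability. Also, $u'+u''$ takes each value in $U$ with probability at least $2^{-k}/|U|$. So the probability of being matched is at least $2^{-k}\pi$. Consequently:
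\begin{enumerate}[\rm(i)]
\item each triple of vertices has $\PP$-probability $\lesssim q/n^3$;
\item conditioning on being matched multiplies the probability of any value of $u$ by at most $2^k$.
\end{enumerate}

We now show that the edges cannot be concentrated in few triads. We identify a set of triads with the event that the chosen vertices lie in one of them.

\begin{claim}\label{cl:spread}
For every set $\calB$ of triads, $Q\cdot\PP\big(\calE\cap(\calB\cup\calH^c)\big)\le\frac1{10}+3\sqrt{\PP(\calB)}$.
\end{claim}

\begin{proof}
Colour each labelled pair by its label and its cell, using a dummy cell for pairs inside a part $V_i$. Apply the multicolour form of Szemer\'edi's lemma, refining both the classes and the parts $V_i$, and call the resulting sets \emph{atoms}. Their number is bounded independently of $n$.

By \eqref{eq:equi} and triangle counting, the joint law under $\PP$ of the atoms, labels and cells is arbitrarily close to the following one. Choose the central triple, and one atom in each of its classes with probability proportional to size. Choose matched $u,u',u''$ uniformly, and independent uniform $\omega,\omega',\omega''$. Then, independently on each side, choose a cell by a rule depending only on the pair of atoms and the label. It suffices to prove the claim for this law, with $1/16$ in place of $1/10$. Heaviness is determined by the atoms, the cell and $u$.

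By (ii) and Corollary \ref{cor:heavy}, a given side fails to be heavy with probability $o(1)$. Given all the data on one side, $\calE$ has probability at most $(1+o(1))/Q$, by (M3). Hence $Q\cdot\PP(\calE\setminus\calH)=o(1)$.

To bound $\PP(\calE\cap\calH\cap\calB)$, choose in advance a cell for every pair of atoms and every label. By concavity of the square root, we may fix these choices. For a given pair of atoms and a given $u$, the elements $\omega$ giving heavy pairs are divided among at most $L$ cells. Cut each of these groups into $a$-sets, discarding at most $La\le\lambda N$ elements in total. Apply (M6) to this family, and when the index is $\sigma$, discard $J_\sigma$ as well.

Before conditioning on being matched, $\sigma$ is uniform and independent of the atoms and label on any one side. So by (ii), the element $\omega$ on a given side is discarded with probability at most $2^{k+1}\lambda N/|\Omega|$. Edges with a discarded element therefore contribute at most $(3+o(1))2^{k+1}\lambda<1/20$ to $Q\cdot\PP(\calE\cap\calH\cap\calB)$.

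Now fix the atoms and $u,u',u''$. A \emph{brick} is a product of three of our $a$-sets, one for each side. All its elements give the same triad. For a brick $B$, let $n_B$ count the solutions in $B$ of the second equation in \eqref{eq:H2} with no discarded element. By (M3), $\sum n_B\le2N^3/Q$.

Two distinct solutions in one brick differ on some side. There are at most $(Na)^2$ choices for their entries on the other two sides. These determine both values of $h_\sigma$ on the first side, leaving at most $2Na/Q^2$ choices by (M6). Since $a^3\ge Q$,
\[
\sum_Bn_B^2\le\frac{2N^3}Q+\frac{6N^3a^3}{Q^2}\le\frac{8N^3a^3}{Q^2}.
\]
If $\calB$ has conditional probability $b$, then at most $bN^3/a^3$ bricks give triads in $\calB$. By Cauchy--Schwarz, they contain at most $\sqrt{8b}\,N^3/Q\le3\sqrt b\,|\Omega|^3/Q$ of these solutions. Averaging, and using concavity again, proves the claim.
\end{proof}

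Call a triad \emph{relevant} if it contains a matched triple whose three pairs are heavy. Fix a central triple and three parts. There are at most $|U|^3/q$ matched values of $(u,u',u'')$, and by Corollary \ref{cor:heavy} each gives at most $L^3$ relevant triads. The triangles of a good triad occupy at most a $2\ell^{-3}$ fraction of the product of its parts. So the relevant triads contain at most
\[
2v^3L^3|U|^3\ell^{-3}n^3/q\lesssim n^3/q
\]
triples in all.

Call a triple \emph{exceptional} if it lies in a relevant $p$-homogeneous triad and takes the minority value of $1_E$ there. By (i), the exceptional triples have probability $\lesssim p$, which is $o(1/Q)$ for large $D_3$. Similarly, the triads which are not $p$-homogeneous have probability $\lesssim q\e$, which is $o(1)$.

Let $\calB$ consist of the triads which are not $p$-homogeneous, together with the relevant triads of density at least $1-p$. A triple in a triad of the second kind is an edge or is exceptional, so $\PP(\calB)=o(1)$. Every triple in $(\calE\cap\calH)\setminus\calB$ is exceptional. Claim \ref{cl:spread} now gives $Q\cdot\PP(\calE)\le1/10+o(1)$, contradicting \eqref{eq:edge}.
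\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:maps1} and \ref{lem:maps2}}

In both proofs, we choose independent uniformly random maps $h_\sigma:[N]\to\Z_Q$. We obtain $\Omega$ by deleting one element from each pair violating (M1). The expected number of such pairs is at most $N^2s^kQ^{-k}/2$. Note that $s=Q^{o(1)}$ and $\log N\le k\Lambda$.

\begin{proof}[Proof of Lemma \ref{lem:maps1}]
Take $N=\lfloor Q^k/(4s^k)\rfloor$. With probability at least $3/4$, at most $N/2$ elements are deleted.

For (M2) we use the standard argument that random maps form an extractor. Put $a=400Q$. By convexity, it suffices to consider uniform distributions on $a$-subsets of $[N]$. For one such subset, the average distance in (M2) has expectation at most $\frac12\sqrt{Q/a}=1/40$. It depends on $as$ independent values, each of which affects it by at most $1/(as)$. By McDiarmid's inequality, it exceeds $1/20$ with probability at most $e^{-as/800}$. For large $D_1$ we have $N^ae^{-as/800}=o(1)$.
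\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maps2}]
We show that each property holds with probability $1-o(1)$. Only $o(N)$ elements are deleted, so (M3) follows from Chernoff's inequality.

For (M4), suppose that the multisets $\{\omega_1,\omega_2\}$ and $\{\omega_3,\omega_4\}$ differ. As $Q$ is odd, the equation holds with probability $1/Q$, independently for each $\sigma$. It remains to note that $N^4(s/Q)^{4k+1}=o(1)$.

Suppose that (M5) fails. Then the $\gamma_i$ are distinct, and so are the $\beta_I$. Consider the $\binom{k+1}5$ sets $I$ of size $k-4$. Each translate $\beta_I+\{\gamma_1,\dots,\gamma_{k+1}\}$ meets at most $(k+1)^2$ of these translates, including itself. Put $K=(k+1)^2+1$. For $k\ge200$ we have $\binom{k+1}5\ge(k+1)^2K$, so we can choose $K$ disjoint translates. They contain $K(k-4)$ distinct points of the image of $[N]$.

Given $K(k-4)$ distinct points, the probability that they all lie in this image is at most
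\[
(N/Q^{k+1})^{K(k-4)}\le Q^{-(k+2)K}.
\]
There are $O(s^{k+1}Q^{(k+1)(k+1+K)})$ choices for the maps, the $\gamma_i$, and the $K$ pairs $(I,\beta_I)$. So (M5) fails with probability $O(s^{k+1}/Q)=o(1)$.

For (M6), fix a family $\calA$ of disjoint $a$-subsets of $[N]$. Call $h:[N]\to\Z_Q$ \emph{even} if it satisfies the required bound with no element removed. For given $b,b'$ and random $h$, the count in question is a sum of independent variables bounded by $a^2$, with total mean at most $Na/Q^2$. By Chernoff's inequality, $h$ is even with probability at least $1-Q^2\exp(-N/(3aQ^2))\ge1/2$.

Let $\rho(h)$ be the Hamming distance from $h$ to the set of even maps. This function is $1$-Lipschitz and vanishes with probability at least $1/2$. So McDiarmid's inequality gives $\E\rho\le\sqrt N$, and then
\[
\Pr\Big[\sum_\sigma\rho(h_\sigma)>\lambda sN\Big]\le e^{-\lambda^2sN}.
\]
There are at most $(N+1)^N$ families $\calA$. For large $D_1$, it follows that with probability $1-o(1)$ we have $\sum_\sigma\rho(h_\sigma)\le\lambda sN$ for all of them. Take $J_\sigma$ to be the set on which $h_\sigma$ differs from a nearest even map.
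\end{proof}

\end{document}
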